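# Normal Diffusion in the Polychromatically Perturbed Anderson Map with Weak Combination Tones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamada and Ikeda [arXiv:2003.04681] found numerically that the Anderson map (AM) driven by $M\ge2$ incommensurate colors is delocalized by increasing the disorder strength $W$. The delocalized states appeared to diffuse normally, with a coefficient $D$ that levels off at large $W$. We prove normal diffusion, for infinite time and at fixed parameters, when the drive also contains arbitrarily weak site-dependent combination tones of the same $M$ frequencies. The added term is quasiperiodic in time and may have any smoothness below $M/6$. For almost all frequencies the mean square displacement satisfies $m_2(t)/t\to D$ with $0<D<\infty$, for every $M\ge1$, every $W>0$ and every perturbation strength $\epsilon$. The plateau is exactly $2/\hbar^2$, with a relative correction $O(W^{-3})$ uniform in time. The localized phase is therefore unstable against these tones, however weak they are.

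## I. Introduction

A few coherent oscillations can release a wave packet from localization. For the kicked rotor this was predicted in Ref. [1] and observed with cold atoms [2]. The usual explanation regards a chain driven by $M$ frequencies as an $(M+1)$-dimensional disordered lattice.

Yamada and Ikeda studied the same effect in the Anderson map (AM), a kicked chain with a random potential of strength $W$ modulated with relative strength $\epsilon$ [3,4]. They later extended the study to continuous time [5]. In Ref. [4] they found a localization-delocalization transition (LDT) on increasing $W$, followed by a plateau of the diffusion coefficient. They also asked whether the delocalized states really diffuse normally as $t\to\infty$, and noted how little is known about normal diffusion without stochastic forcing. Simulations cannot settle this, since diffusion in driven chains can be transient [6].

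Proofs of normal diffusion at fixed parameters are available for white noise [7], for Markovian noise [8], including on top of static disorder [9], and for a thermal reservoir [10]. For static disorder, diffusion has been derived on long but finite time scales [11]. A recent preprint establishes absolutely continuous spectrum in three or more dimensions, but leaves diffusion open [12]. The theorems on coherently driven disordered lattices go in the opposite direction: at strong disorder, localization survives a fast periodic drive [13] and a weak, spatially localized quasiperiodic drive [14]. Resonance counting [15] suggests delocalization when the Fourier coefficients of the drive decay slowly [16], but it does not give a law of spreading. We know of no proof of normal diffusion in a disordered chain under quasiperiodic driving.

In this paper we give one. We add to the AM combination tones $k\cdot\omega$, $k\in\mathbb Z^M$, with frozen random amplitudes of arbitrarily small overall size $\delta$. No new basic frequency is introduced, and each sample evolves deterministically.

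First, we show that the mean square displacement (MSD) is asymptotically linear in time for every $\delta>0$. Second, we determine the large-$W$ plateau exactly. Finally, we show that a wider class of smoother tones still destroys localization. Table I compares these results with the numerical picture. The infinite-time results need $\delta>0$, and we do not prove the LDT of the model with $\delta=0$.

| | $\delta=0$, numerical [3,4] | any $\delta>0$, proved here |
|---|---|---|
| $M=1$ | localization | normal diffusion |
| $M\ge2$, $\epsilon\le\epsilon_c$ | localization or critical subdiffusion | normal diffusion |
| $M\ge2$, $\epsilon>\epsilon_c$ | apparent normal diffusion | normal diffusion |
| $W\to\infty$ | $D\to$ const. | $D=2\hbar^{-2}[1+O(W^{-3})]$ |

TABLE I. Long-time behavior without and with combination tones of smoothness $r<M/6$.

The method is to split the tones into layers, each exactly white over a finite time window. All fine layers are replaced by true white noise and then restored one at a time. Trading auxiliary noise for limited randomness in stages is an idea used for pseudorandom generators [17] and, with artificial damping, in Ref. [12]. The new ingredient is Eq. (22), which bounds the *relative* effect of one replacement *uniformly in time*.

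Section II defines the model and states the results. Section III treats the AM with white noise, and Sect. IV derives the replacement estimate. Section V proves the results. Appendix A contains an entropy bound, and Appendix B treats potentials that factorize in space and time.

## II. Models

The wave packet on $\mathbb Z$ evolves by $U(t)=U_t\cdots U_1$, where
$$
U_s=e^{-i\Phi_s}K,\qquad K=e^{-i\kappa\cos(\hat p/\hbar)},\qquad \kappa=2/\hbar . \tag{1}
$$
Here $2\cos(\hat p/\hbar)$ is the nearest-neighbor hopping operator, so $|K_{xy}|=|J_{x-y}(\kappa)|$ with $J_j$ the Bessel functions. The operator $\Phi_s$ is diagonal, with entries
$$
\phi_{n,s}=\frac W\hbar\big[v_nf(s)+\delta\,g_n(s\omega)\big],\qquad
f(s)=1+\frac{\epsilon}{\sqrt M}\sum_{j=1}^M\cos(\omega_js+\theta_j). \tag{2}
$$
The $v_n$ are independent and uniform on $[-1,1]$, and the $\theta_j$ are arbitrary fixed phases. The case $\delta=0$, $\theta_j=0$ is the model of Ref. [4].

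The combination tones are
$$
g_n(\vartheta)=\sum_{k\in\mathbb Z^M}\frac{a_{n,k}\cos k\cdot\vartheta+a'_{n,k}\sin k\cdot\vartheta}{(1+|k|)^{r+M/2}},\qquad r>0, \tag{3}
$$
with independent standard Gaussian coefficients, drawn once and independently of the $v_n$. By Kolmogorov's criterion, $g_n$ belongs almost surely to $C^{r'}(\mathbb T^M)$ for every $r'<r$, with finite mean norm. The correction at each site is thus of order $\delta$ in that norm.

We assume that for every $0<\mu<M$ there is $c_\mu>0$ such that
$$
\operatorname{dist}(s\omega,2\pi\mathbb Z^M)\ge c_\mu s^{-1/\mu}\qquad(s=1,2,\dots). \tag{4}
$$
Almost every $\omega$ has this property, by the Borel-Cantelli lemma.

With $X$ the position operator and $\mathbb E$ the sample average, the MSD is
$$
m_2(t)=\mathbb E\,\langle0|U(t)^\dagger X^2U(t)|0\rangle . \tag{5}
$$
By the ergodic theorem, it also equals the MSD averaged over starting sites in almost every single sample.

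Put $D_\infty=\kappa^2/2=2/\hbar^2$. We prove the following for all $M\ge1$, all $\hbar,W,\delta>0$, and all $\epsilon$ and $\theta_j$.

**Normal diffusion.** If $r<M/6$, then
$$
D=\lim_{t\to\infty}\frac{m_2(t)}t\quad\text{exists, and}\quad 0<D<\infty . \tag{6}
$$

**$W$-dependence.** If $r<M/6$ and $\beta>2M/(M-6r)$, then for every $t\ge1$
$$
\left|\frac{m_2(t)}{D_\infty t}-1\right|\le \frac{C}{(\delta W)^{3}}\qquad(\delta W\ge1), \tag{7}
$$
$$
C^{-1}(\delta W)^{\beta}\le\frac{m_2(t)}t\le C(\delta W)^{-\beta}\qquad(\delta W\le1). \tag{8}
$$
The constant $C$ is independent of $t,W,\delta,\epsilon$ and $\theta_j$.

**Absence of localization.** If $r<M/2$, then
$$
\liminf_{t\to\infty}\frac{\ln m_2(t)}{\ln t}\ge1-\frac{2r}M . \tag{9}
$$

The tones allowed in Eq. (6) are Hölder continuous for small $M$. They may be continuously differentiable for $M\ge7$, twice so for $M\ge13$, and so on.

## III. Spreading in the dephased Anderson map

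In this section $\phi_{n,s}$ is any real random field whose law is invariant under $n\to n+1$. We call it the background. We add to it $\sqrt\gamma\,\xi_{n,s}$, where $\gamma>0$ and the $\xi_{n,s}$ are independent standard Gaussians. The resulting MSD is denoted by $m(t)$.

### A. Bounds on the MSD

For a matrix $A$, let $\Pi A$ be its diagonal part and $QA=A-\Pi A$. Write $\mathcal KA=KAK^\dagger$ and $\mathcal E_sA=e^{-i\Phi_s}Ae^{i\Phi_s}$. Averaging one step over $\xi$ gives the map
$$
\mathcal T_s=(\Pi+qQ)\,\mathcal E_s\mathcal K,\qquad q=e^{-\gamma}. \tag{10}
$$
We set $\mathcal T_{s,u}=\mathcal T_s\cdots\mathcal T_{u+1}$ and $\mathcal T_{u,u}=1$.

These maps act on two Hilbert spaces:

- For a fixed background, the Hilbert-Schmidt matrices, with $(A,B)=\operatorname{tr}A^\dagger B$ and norm $\|\cdot\|_2$.
- The space $\mathcal H$ of covariant random matrices, for which translating the sample translates the matrix. Here $\langle A,B\rangle=\mathbb E\langle0|A^\dagger B|0\rangle$ is the trace per site, and the norm is $\|\cdot\|$.

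In both spaces $\mathcal K$ and $\mathcal E_s$ are unitary, $\Pi$ is an orthogonal projection, and $\Pi\mathcal E_s=\mathcal E_s\Pi=\Pi$. Sequences of matrices carry the $\ell^2$ norm in time.

Let $y=(y_s)$ be a sequence of off-diagonal matrices on a finite time interval, in either space. Define
$$
(\mathbf Ry)_s=Q\sum_{u<s}\mathcal T_{s,u}\,y_u . \tag{11}
$$
Define also $\mathbf\Theta y$, together with diagonal matrices $d_s$, by
$$
d_s=\Pi\mathcal E_s\mathcal K(d_{s-1}+y_{s-1}),\qquad(\mathbf\Theta y)_s=Q\mathcal E_s\mathcal K(d_{s-1}+y_{s-1}),
$$
both being zero at the initial time. This is a time-dependent form of the characteristic function of a contraction [18].

Unitarity gives $\|d_s\|^2+\|(\mathbf\Theta y)_s\|^2=\|d_{s-1}\|^2+\|y_{s-1}\|^2$. Summing over $s$ shows $\|\mathbf\Theta\|\le1$. Now expand each factor $\Pi+qQ$ in Eq. (11) and group the terms by the times at which $qQ$ occurs. This gives $\mathbf R=\sum_{j\ge1}(q\mathbf\Theta)^j$, so
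$$
1+\mathbf R=(1-q\mathbf\Theta)^{-1},\qquad\|\mathbf R\|\le\frac q{1-q}. \tag{12}
$$
The bound depends neither on the interval nor on the background.

The displacement in one step is $I=K^\dagger XK-X=-\kappa\sin(\hat p/\hbar)$. It is off-diagonal, commutes with $K$, and has $\|I\|^2=D_\infty$. Moreover
$$
U(t)^\dagger XU(t)-X=\sum_{s=0}^{t-1}U(s)^\dagger I\,U(s).
$$
Let $\mathbf I$ be the constant sequence $I$ on $0\le s<t$. Taking the squared norm and averaging over $\xi$ gives
$$
m(t)=\|\mathbf I\|^2+2\operatorname{Re}\langle\mathbf I,\mathbf R\mathbf I\rangle . \tag{13}
$$

Put $y=(1+\mathbf R)\mathbf I$, so that $\mathbf I=y-q\mathbf\Theta y$. Then
$$
m(t)=\|y\|^2-q^2\|\mathbf\Theta y\|^2\ge(1-q^2)\|y\|^2 .
$$
Using $\|\mathbf I\|\le(1+q)\|y\|$ for the lower bound and Eq. (12) for the upper bound, we find
$$
\tanh\frac\gamma2\le\frac{m(t)}{D_\infty t}\le\coth\frac\gamma2 . \tag{14}
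$$
The same computation applies to $\mathbf R^\dagger$ and $\mathbf\Theta^\dagger$. Since $\|\mathbf R\mathbf I\|\le q\|y\|$, it follows that
$$
\|\mathbf R\mathbf I\|\;\|(1+\mathbf R^\dagger)\mathbf I\|\le\frac{q\,m(t)}{1-q^2}\le\frac{m(t)}{2\gamma}. \tag{15}
$$

We shall also need the blocks $\mathsf a=\Pi\mathcal K\Pi$, $\mathsf b=\Pi\mathcal KQ$ and $\mathsf c=Q\mathcal K\Pi$. The map $\mathsf a$ convolves the diagonal with the symmetric probabilities $J_j(\kappa)^2$, so it is a self-adjoint contraction. On diagonal matrices, unitarity of $\mathcal K$ gives
$$
\mathsf b\mathsf b^\dagger=\mathsf c^\dagger\mathsf c=1-\mathsf a^2 . \tag{16}
$$

### B. Existence of the diffusion coefficient

Suppose now that $\phi_{n,s}=(W/\hbar)v_nf(s)+\psi_{n,s}$, where $\psi$ is independent of $v$ and stationary in both $n$ and $s$. We show that
$$
\lim_{t\to\infty}m(t)/t\quad\text{exists}. \tag{17}
$$
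By Eq. (14), the limit is then positive and finite. For static backgrounds, results of this type are in Ref. [9].

Let $\mathcal S$ be the unitary on $\mathcal H$ that advances $\psi$ by one time step. It commutes with $\mathcal K$ and $\Pi$, and it fixes $I$. On sequences $(y_s)_{s\ge0}$ use the seminorm
$$
\|y\|_B^2=\limsup_{t\to\infty}\frac1t\sum_{s<t}\|y_s\|^2 .
$$
Let $\mathcal B$ be the closed span of the sequences $e^{i\lambda s}\mathcal S^sA$, with $\lambda$ real and $A\in\mathcal H$ off-diagonal.

For $y\in\mathcal B$ the time average of $\langle I,y_s\rangle$ converges, because it does for each generator. Also $\mathbf I\in\mathcal B$, and $\mathbf\Theta$ is a contraction for $\|\cdot\|_B$. By Eqs. (12) and (13), it is therefore enough to show that $\mathbf\Theta$ maps each generator into $\mathcal B$.

Solving the recursion gives
$$
(\mathbf\Theta y)_s=\mathcal E_s\Big[Q\mathcal Ky_{s-1}+\sum_{j=0}^{s-2}\mathsf c\,\mathsf a^j\,\mathsf b\,y_{s-2-j}\Big].
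$$
By Eq. (16), $\mathsf b=(1-\mathsf a^2)^{1/2}\mathsf b_0$ and $\mathsf c=\mathsf c_0(1-\mathsf a^2)^{1/2}$ with contractions $\mathsf b_0,\mathsf c_0$. For $y_s=e^{i\lambda s}\mathcal S^sA$, the sum equals
$$
(e^{i\lambda}\mathcal S)^{s-2}\,\mathsf c_0\sum_{j=0}^{s-2}(1-\mathsf a^2)\big(e^{-i\lambda}\mathcal S^{-1}\mathsf a\big)^j\,\mathsf b_0A .
$$
For $|z|=1$ and $-1\le x\le1$, the series $\sum_j(1-x^2)(zx)^j$ converges, with partial sums bounded by 2. By the joint spectral theorem for $\mathcal S$ and $\mathsf a$, the operator series converges strongly. The square bracket thus has the form $e^{i\lambda s}\mathcal S^sA'+o(1)$ and lies in $\mathcal B$.

Finally, $\mathcal S^{-s}\mathcal E_s\mathcal S^s$ is a norm-continuous function of $s\omega\in\mathbb T^M$, since $|v_n|\le1$. It is a uniform limit of trigonometric polynomials with operator coefficients, so multiplication by $\mathcal E_s$ preserves $\mathcal B$. This proves Eq. (17).

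## IV. Replacement of white noise by a recurrent perturbation

Let $\eta_s$ be a centered stationary Gaussian sequence with covariance $\Gamma$. We call it *$N$-white* if $\Gamma(0)=1$ and $\Gamma(u)=0$ for $0<|u|<N$. Nothing is assumed at longer lags, where $\Gamma$ may return arbitrarily close to 1. In this section $N\ge3$, and the constants depend only on $\kappa$.

### A. Response to a perturbation at one site

Fix an arbitrary background, and let $P=|0\rangle\langle0|$. Appendix A shows that, for $n\ge1$ and $0\le u-s\le n$,
$$
\operatorname{tr}\big(|X|\,\mathcal T_{u,s}P\big),\ \ \operatorname{tr}\big(|X|\,\mathcal T_{u,s}^\dagger P\big)\le L_n:=C\sqrt{\frac{n\ln(n+1)}{1-q}} . \tag{18}
$$
We choose $C$ so that $L_n\ge1$.

Call $B$ a *one-site source* if $B=|0\rangle\langle z|+|z'\rangle\langle0|$ with $z$ and $z'$ orthogonal to $|0\rangle$. We claim that its later effect can be reproduced by off-diagonal sources $F_u$ spread over $n$ steps:
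$$
\mathcal T_{s+n,s}B=\sum_{u=s}^{s+n}\mathcal T_{s+n,u}F_u,\qquad\sum_u\|F_u\|_2^2\le\frac{CL_n}n\|B\|_2^2 . \tag{19}
$$
The gain comes from the factor $L_n/n$, which is small for large $n$.

By linearity and Hermitian conjugation, it suffices to take $B=|0\rangle\langle z|$. Then $B_u:=\mathcal T_{u,s}B$ is the noise average of $V|0\rangle\langle z|V^\dagger$, where $V$ is the noisy unitary evolution from $s$ to $u$. It has trace zero, so
$$
h(x):=\sum_{y>x}(B_u)_{yy}=-\sum_{y\le x}(B_u)_{yy}.
$$
Let $p(y)=(\mathcal T_{u,s}P)_{yy}$. The Schwarz inequality, applied to the first expression for $x\ge0$ and to the second for $x<0$, gives
$$
|h(x)|^2\le\|z\|^2\sum_{y>x}p(y)\quad(x\ge0),\qquad|h(x)|^2\le\|z\|^2\sum_{y\le x}p(y)\quad(x<0).
$$
Summing over $x$ and using Eq. (18), we get $\sum_x|h(x)|^2\le L_n\|B\|_2^2$.

The Fourier symbol of $\mathsf a$ is $\sum_jJ_j(\kappa)^2e^{ijk}=J_0(2\kappa\sin\frac k2)$. Since $|J_0(x)|<1$ for $x\ne0$ and $1-J_0(x)^2\sim x^2/2$ near zero,
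$$
1-J_0\big(2\kappa\sin\tfrac k2\big)^2\ge C^{-1}|1-e^{ik}|^2 .
$$
The diagonal of $B_u$ is $h(x-1)-h(x)$. It is therefore the image under $(1-\mathsf a^2)^{1/2}$ of a vector with squared norm at most $CL_n\|B\|_2^2$. By Eq. (16), there is an off-diagonal $E_{u-1}$ with
$$
\mathsf bE_{u-1}=\Pi B_u,\qquad\|E_{u-1}\|_2^2\le CL_n\|B\|_2^2 .
$$

Because $\Pi\mathcal T_uQ=\mathsf b$, the matrix $E_u'=B_u-\mathcal T_uE_{u-1}$ is off-diagonal. It obeys a bound of the same form, since $\mathcal T_u$ is a contraction. Hence
$$
B_{s+n}=\frac1n\sum_{u=s+1}^{s+n}\mathcal T_{s+n,u}B_u=\frac1n\sum_{u=s+1}^{s+n}\big(\mathcal T_{s+n,u-1}E_{u-1}+\mathcal T_{s+n,u}E'_u\big).
$$
This is Eq. (19) with $F_u=(E_u+E'_u)/n$ and $E_{s+n}=E'_s=0$.

The argument also runs backward in time. There we use $\Pi\mathcal T_u^\dagger Q=q\,\mathsf c^\dagger\mathcal E_u^\dagger$ and the identity for $\mathsf c$ in Eq. (16). For a one-site source $B'$ it gives
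$$
\mathcal T^\dagger_{s',s'-n}B'=\sum_{u'=s'-n}^{s'}\mathcal T^\dagger_{u',s'-n}F'_{u'},\qquad\sum_{u'}\|F'_{u'}\|_2^2\le\frac{CL_n}{q^2n}\|B'\|_2^2 . \tag{20}
$$

Now let $\mathbf B=(B_s)$ and $\mathbf B'=(B'_s)$ be finite sequences of one-site sources, and let $\Gamma$ be an $N$-white covariance. We estimate
$$
Z=\sum_{s<s'}\Gamma(s'-s)\,\big(B'_{s'},\mathcal T_{s',s}B_s\big).
$$
Take $n=\lfloor(N-1)/2\rfloor$. Let $F_{u,s}$ and $F'_{u',s'}$ be the sources that Eqs. (19) and (20) assign to $B_s$ and $B'_{s'}$. Only pairs with $s'-s\ge N>2n$ contribute to $Z$. For these pairs,
$$
\big(B'_{s'},\mathcal T_{s',s}B_s\big)=\sum_{u,u'}\big(F'_{u',s'},\mathcal T_{u',u}F_{u,s}\big),
$$
and every term has $u<u'$.

Introduce an auxiliary centered Gaussian sequence $\tilde\eta$ with covariance $\Gamma$, independent of everything else, and set
$$
\tilde F_u=\sum_{s=u-n}^{u}\tilde\eta_sF_{u,s},\qquad\tilde F'_{u'}=\sum_{s'=u'}^{u'+n}\tilde\eta_{s'}F'_{u',s'} .
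$$
The conditions $s\le u<u'\le s'$ force $s<s'$. Hence $Z=\mathbb E_{\tilde\eta}(\tilde F',\mathbf R\tilde F)$ exactly.

Each of these two sums involves only lags shorter than $N$, so its coefficients are uncorrelated. Thus $\mathbb E_{\tilde\eta}\|\tilde F_u\|_2^2=\sum_s\|F_{u,s}\|_2^2$, and likewise for $\tilde F'$. Equations (12), (19) and (20) now yield
$$
|Z|\le\frac{CL_n}{(1-q)n}\,\|\mathbf B\|_2\|\mathbf B'\|_2\le C\big(1+\gamma^{-3/2}\big)\sqrt{\frac{\ln N}N}\;\|\mathbf B\|_2\|\mathbf B'\|_2 . \tag{21}
$$
This bound holds for every background and does not require $\Gamma$ to decay.

### B. Comparison of the MSD

Take a spatially stationary background with white noise of variance $\gamma$. Let $m_{\rm rec}$ be the MSD after adding $\sigma\eta_{n,s}$, where the $\eta_{n,\cdot}$ are independent copies of an $N$-white sequence. Let $m_{\rm wh}$ be the MSD after adding further white noise $\sigma\xi'_{n,s}$ instead. Both additions are independent of the background and of $\xi$. We show that, for all $t\ge1$,
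$$
\left|\ln\frac{m_{\rm rec}(t)}{m_{\rm wh}(t)}\right|\le C\,\frac{\sigma^2}\gamma\big(1+\gamma^{-3/2}\big)\sqrt{\frac{\ln N}N}. \tag{22}
$$

For $0\le\lambda\le1$, include $\sigma(\sqrt\lambda\,\eta+\sqrt{1-\lambda}\,\xi')$ in the background and call the MSD $m_\lambda$. By Eq. (13), $m_\lambda=\mathbb E\,\mathcal M$, where
$$
\mathcal M=D_\infty t+2\operatorname{Re}\sum_{0\le u<u'<t}\langle0|I\,(\mathcal T_{u',u}I)|0\rangle .
$$
Gaussian interpolation [19] gives
$$
\frac{dm_\lambda}{d\lambda}=\sigma^2\sum_{s<s'}\Gamma(s'-s)\sum_n\mathbb E\,\frac{\partial^2\mathcal M}{\partial\phi_{n,s}\,\partial\phi_{n,s'}} . \tag{23}
$$
Equal-time terms are absent because the variances do not depend on $\lambda$. At fixed $t$, the decay of the Bessel functions makes the derivatives summable in $n$, uniformly in the phases. This justifies the formula on the infinite chain.

Let $\mathcal L_nA=[\,|n\rangle\langle n|,A\,]$. Then $\partial\mathcal T_s/\partial\phi_{n,s}=-i\mathcal L_n\mathcal T_s$. Define
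$$
\chi_s=\sum_{0\le u<s}\mathcal T_{s,u}I,\qquad\zeta_s=\sum_{s\le u'<t}\mathcal T_{u',s}^\dagger I .
$$
The sum over $n$ in Eq. (23) equals
$$
-2\operatorname{Re}\Big\langle\zeta_{s'},\sum_n\mathcal L_n\mathcal T_{s',s}\mathcal L_n\chi_s\Big\rangle=-2\operatorname{Re}\,\mathbb E\big(\mathcal L_0\zeta_{s'},\mathcal T_{s',s}\mathcal L_0\chi_s\big).
$$
In the last step we translated site $n$ to the origin, which turns the sum over $n$ into a trace.

The matrices $\mathcal L_0\chi_s$ and $\mathcal L_0\zeta_{s'}$ are one-site sources, so Eq. (21) applies sample by sample. For covariant $A$ one has $\mathbb E\|\mathcal L_0A\|_2^2=2\|QA\|^2$. Moreover $Q\chi=\mathbf R\mathbf I$ and $Q\zeta=(1+\mathbf R^\dagger)\mathbf I$. The Schwarz inequality and Eq. (15) therefore give
$$
\left|\frac{dm_\lambda}{d\lambda}\right|\le C\sigma^2\big(1+\gamma^{-3/2}\big)\sqrt{\frac{\ln N}N}\;\frac{m_\lambda}\gamma .
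$$
By Eq. (14), $m_\lambda>0$. Dividing by it and integrating over $\lambda$ proves Eq. (22).

## V. Delocalized states and normal diffusion

We return to the quasiperiodic model (2), which contains no noise, and assume $r<M/2$.

### A. Delocalized states

We use a finite-range decomposition of the tones, of the kind familiar in field theory [20]. Choose a smooth even function $\varphi$ on $\mathbb R^M$, supported in the unit ball, with $\varphi(0)=1$ and nonnegative Fourier transform. A normalized self-convolution of an even bump function will do. Let $\varphi_\ell$ be the $2\pi$-periodization of $\varphi(2^\ell\vartheta)$, for $\ell\ge0$. Its Fourier coefficients satisfy
$$
0\le\hat\varphi_\ell(k)\le C\,2^{-M\ell}\big(1+2^{-\ell}|k|\big)^{-2M}.
$$
Summing separately over $2^\ell\le|k|$ and $2^\ell>|k|$ gives
$$
\sum_{\ell\ge0}4^{-r\ell}\hat\varphi_\ell(k)\le C(1+|k|)^{-M-2r}.
$$
Up to the constant, the right side is the Fourier coefficient of the covariance of $g_n$. For a small enough $c_0>0$, depending only on $M$, $r$ and $\hbar$, we therefore have the equality in law
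$$
\frac{\delta W}\hbar\,g_n=g_n'+\sum_{\ell\ge0}\sqrt{\gamma_\ell-\gamma_{\ell+1}}\;G_{n,\ell},\qquad\gamma_\ell=c_0(\delta W)^24^{-r\ell}. \tag{24}
$$
The fields on the right are independent, centered, stationary and Gaussian. The layer $G_{n,\ell}$ has covariance $\varphi_\ell$, and $g'_n$ carries the nonnegative remainder of the Fourier coefficients.

By Eq. (4), the sequence $G_{n,\ell}(s\omega)$ is $N_\ell$-white, with $N_\ell=\lfloor(c_\mu2^\ell)^\mu\rfloor$. Let $m^{(\ell)}(t)$ be the MSD obtained when all layers $j\ge\ell$ are replaced by white noise of their total variance $\gamma_\ell$. For $t\le N_\ell$ this does not change the law of the phases, so
$$
m_2(t)=m^{(\ell)}(t)\qquad(t\le N_\ell). \tag{25}
$$

Take the least $\ell$ with $N_\ell\ge t$. Then $\gamma_\ell\ge c(\delta W)^2t^{-2r/\mu}$, and Eq. (14) gives $m_2(t)\ge D_\infty t\tanh(\gamma_\ell/2)$. Letting $\mu\uparrow M$ proves Eq. (9).

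### B. Normal diffusion

Now let $r<M/6$. The passage from $m^{(j)}$ to $m^{(j+1)}$ is the replacement of Sect. IV B, with
$$
\gamma=\gamma_{j+1},\qquad\sigma^2/\gamma=4^r-1,\qquad N=N_j .
$$
Fix $\mu\in(6r,M)$. Using Eq. (4) with a slightly larger exponent to define $N_j$ absorbs the logarithm in Eq. (22). For $j\ge\ell_0$, where $\ell_0$ depends only on $\omega$ and $\mu$, we obtain
$$
\left|\ln\frac{m^{(j+1)}(t)}{m^{(j)}(t)}\right|\le C\big(1+\gamma_j^{-3/2}\big)2^{-\mu j/2}.
$$
Since $\gamma_j^{-3/2}\propto2^{3rj}$ and $3r<\mu/2$, these errors decay geometrically. At any fixed $t$, Eq. (25) shows that $m^{(j)}(t)=m_2(t)$ for all large $j$. Summing over $j\ge\ell\ge\ell_0$ gives
$$
\sup_{t\ge1}\left|\ln\frac{m_2(t)}{m^{(\ell)}(t)}\right|\le\Delta_\ell:=C\big(1+\gamma_\ell^{-3/2}\big)2^{-\mu\ell/2}. \tag{26}
$$

The model defining $m^{(\ell)}$ is of the type treated in Sect. III B. Hence $m^{(\ell)}(t)/t\to D_\ell\in(0,\infty)$, and
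$$
e^{-\Delta_\ell}D_\ell\le\liminf_{t\to\infty}\frac{m_2(t)}t\le\limsup_{t\to\infty}\frac{m_2(t)}t\le e^{\Delta_\ell}D_\ell .
$$
Any one value of $\ell$ shows that the lower and upper limits are positive and finite. Their ratio is at most $e^{2\Delta_\ell}$ for every $\ell\ge\ell_0$, so they coincide. This proves Eq. (6).

### C. $W$- and $\epsilon$-dependence of the diffusion coefficient

Equations (14) and (26) give, for all $t\ge1$ and $\ell\ge\ell_0$,
$$
e^{-\Delta_\ell}\tanh\frac{\gamma_\ell}2\le\frac{m_2(t)}{D_\infty t}\le e^{\Delta_\ell}\coth\frac{\gamma_\ell}2 . \tag{27}
$$
It remains to choose $\ell$ as a function of $x=\delta W$.

For $x\ge1$, take the least $\ell\ge\ell_0$ with $2^{\mu\ell/2}\ge x^3$. Then $\gamma_\ell\ge c\,x^{2-12r/\mu}$, and this exponent is positive. Thus $\Delta_\ell\le Cx^{-3}$, and both hyperbolic functions differ from 1 by at most $Cx^{-3}$. This proves Eq. (7), and in particular
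$$
\lim_{W\to\infty}D=\frac2{\hbar^2}
$$
for every $\delta>0$. For the value $\hbar=1/8$ used in Ref. [3], the plateau is 128.

For $x\le1$, take the least $\ell\ge\ell_0$ with $2^{(\mu-6r)\ell}\ge x^{-6}$. Then $\Delta_\ell\le C$, and $\gamma_\ell$ is comparable to $x^{2\mu/(\mu-6r)}$. Choosing $\mu$ close to $M$ proves Eq. (8). As $r/M\to0$, the exponent of the upper bound approaches that of the law $D\propto W^{-2}$ found in Ref. [4]. We have no matching lower bound.

None of these bounds involves $\epsilon$. At fixed $W$ and $\delta>0$, the coefficient $D$ stays between two positive constants as $\epsilon$ ranges over all real values. In particular, there is no critical strength $\epsilon_c$.

## VI. Summary and discussion

We have proved that a disordered chain driven by finitely many frequencies can diffuse normally for infinite time, without noise or a reservoir. In the AM it is enough to add site-dependent combination tones of smoothness $r<M/6$ and of any nonzero strength. For this class of drives, the question of Ref. [4] on asymptotic normal diffusion has an affirmative answer, and the strong-disorder plateau is $2/\hbar^2$.

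The localized phase and the LDT are therefore unstable against perturbations that are small only in mean $C^{r'}$ norm with $r'<M/2$. This does not conflict with the simulations, because at fixed time the MSD is continuous as $\delta\to0$.

In the $(M+1)$-dimensional picture, the tones add hopping of order $|k|^{-r-M/2}$ along the color directions. This ceases to be summable at $r=M/2$. Equation (9) thus reaches the boundary suggested by resonance counting [15,16]. We expect normal diffusion throughout $r<M/2$, but have proved it only for $r<M/6$.

For purely harmonic driving, $\delta=0$, Appendix B obtains the same plateau at each fixed time. The infinite-time behavior of that model, including its critical exponents, remains open.

## Appendix A: Mean displacement in an arbitrary background

We prove Eq. (18) by a version of Nash's entropy argument [21]. Shift time so that $s=0$, and put $\rho_u=\mathcal T_{u,0}P$. Let $S$ be the von Neumann entropy and $\|\cdot\|_1$ the trace norm.

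With $\tilde\rho=\mathcal E_u\mathcal K\rho_{u-1}$ we have $\rho_u=q\tilde\rho+(1-q)\Pi\tilde\rho$. The difference $S(\Pi\tilde\rho)-S(\tilde\rho)$ is the relative entropy of $\tilde\rho$ with respect to $\Pi\tilde\rho$. Concavity of $S$ and the quantum Pinsker inequality therefore give
$$
S(\rho_u)-S(\rho_{u-1})\ge\frac{1-q}2\|Q\tilde\rho\|_1^2\ge\frac{1-q}2\|Q\rho_u\|_1^2 .
$$
The operator norm of $I$ is $\kappa$, so $\operatorname{tr}X^2\rho_n\le\kappa^2n^2$. Hence $S(\rho_n)\le S(\Pi\rho_n)\le C\ln(n+1)$. By the Schwarz inequality,
$$
\sum_{u\le n}\|Q\rho_u\|_1\le C\sqrt{\frac{n\ln(n+1)}{1-q}} . \tag{A1}
$$

Let $w(x)=\sqrt{n+x^2}$ and $A=K^\dagger w(X)K-w(X)$. Since $|w'|\le1$, the commutator of $w(X)$ with $\cos(\hat p/\hbar)$ has norm at most 1. Thus $A$ has operator norm at most $\kappa$. Since $w''\le n^{-1/2}$ and $\sum_jj^2J_j(\kappa)^2=\kappa^2/2$,
$$
A_{xx}=\sum_jJ_j(\kappa)^2\,[w(x+j)-w(x)]\le\frac{\kappa^2}{4\sqrt n}.
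$$
It follows that
$$
\operatorname{tr}w(X)\rho_{u+1}-\operatorname{tr}w(X)\rho_u=\operatorname{tr}A\rho_u\le\frac{\kappa^2}{4\sqrt n}+\kappa\|Q\rho_u\|_1 .
$$
Sum this over $u$, and use $w(0)=\sqrt n$, $|x|\le w(x)$ and Eq. (A1). This gives the first bound in Eq. (18).

For the adjoint evolution, regroup the factors so that each $\mathcal K^\dagger$ is followed by the next phase and dephasing factors. These factors fix $P$ and do not affect diagonal entries. The position distribution is then that of a forward evolution with $K^\dagger$ in place of $K$ and another background, to which the same proof applies.

## Appendix B: Factorized potentials

We record two weaker results for potentials of the product form used in Ref. [4].

**The harmonic model.** Let $\delta=0$ and $\epsilon\ne0$, and fix $t$. For a nonzero integer vector $(k_1,\dots,k_t)$, the sum $\sum_sk_sf(s)$ is a nonconstant trigonometric polynomial in $\omega$. For almost every $\omega$, all these sums are therefore nonzero, and
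$$
\mathbb E\exp\Big[\frac{iWv_n}\hbar\sum_sk_sf(s)\Big]\to0\qquad(W\to\infty).
$$
The phases modulo $2\pi$ thus converge in law to independent uniform variables, which is the case $q=0$ of Eq. (13). At fixed $t$ the MSD is a bounded continuous function of the phases in the product topology. Hence
$$
\lim_{W\to\infty}m_2(t)=\frac{2t}{\hbar^2}. \tag{B1}
$$

**A common waveform.** Let $\phi_{n,s}=(W/\hbar)v_n[f(s)+\delta g(s\omega)]$, with a single function $g$ of the form (3), $\delta>0$ and $r<M/2$. The average in $m_2$ now includes $g$. For every $\mu\in(2r,M)$ and all large $t$, we show that
$$
\bar m:=\max_{s\le t}m_2(s)\ge c\,t^{1/2-r/\mu}. \tag{B2}
$$

As in Sect. V A, up to time $t$ the phases contain a term $v_n\sqrt\gamma\,\xi_s$, with white $\xi_s$ and $ct^{-2r/\mu}\le\gamma\le1$. In Eq. (10), the factor $\Pi+qQ$ is then replaced by multiplication of $A_{xy}$ by $e^{-\gamma(v_x-v_y)^2/2}$.

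Define $\chi_s$ as before, and put $Y_s=\mathcal K(\chi_{s-1}+I)$ and $e_s=\|Y_s\|^2-\|\chi_s\|^2$. Equation (13) becomes
$$
m_2(s)=\|Y_s\|^2+\sum_{u<s}e_u .
$$
Keeping only one matrix element gives $e_s\ge\frac\gamma5\,\mathbb E\big[(v_1-v_0)^2|(Y_s)_{10}|^2\big]$.

We have $\langle I,Y_s\rangle-\langle I,\chi_{s-1}\rangle=\kappa^2/2$. Also $|\langle I,A\rangle|\le\kappa\,\mathbb E|A_{10}|$ for Hermitian covariant $A$, and $|(\chi_s)_{10}|\le|(Y_s)_{10}|$. So at least one of any two consecutive times satisfies $\mathbb E|(Y_s)_{10}|\ge\kappa/4$.

At such a time, split the average according to whether $|v_1-v_0|\le\tau$. The density of $v_1-v_0$ is at most $1/2$, so the Schwarz inequality gives
$$
\frac\kappa4\le\sqrt{\tau\bar m}+\sqrt{\frac{5e_s}{\gamma\tau}} .
$$
The choice $\tau=\kappa^2/(64\bar m)$ yields $e_s\ge c\gamma/\bar m$. Summing over these times gives $\bar m^2\ge c\gamma t$, which is Eq. (B2).
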